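\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\wX}{\widehat X}
\newcommand{\ob}{\overline B}
\newcommand{\pB}{\partial B}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathscr B}

\begin{document}

\title[Hulls with a single nontrivial Gleason part]{Polynomial hulls with dense invertibles\\ and a single nontrivial Gleason part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq 2$, a compact subset $X$ of the unit sphere in $\C^N$ is constructed such that the invertible elements are dense in $P(X)$, the set $\wX\setminus X$ fills the ball up to a set of arbitrarily small volume, the whole of $\wX\setminus X$ is one Gleason part, and the space of bounded point derivations has dimension $N$ at every point of $\wX\setminus X$. This answers questions of Izzo. Moreover, derivatives of all orders are bounded at every point of $\wX\setminus X$, with the best possible dependence on the order, and each function in $P(X)$ is determined by its formal Taylor series at any one of these points.
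\end{abstract}

\maketitle

\section{Introduction}

Stolzenberg \cite{Stol} discovered that the polynomial hull $\wX$ of a compact set $X\subset\C^N$ can be larger than $X$ without containing an analytic disc. Dales and Feinstein \cite{DF} went further by producing such a set for which $P(X)$ has \emph{dense invertibles}, meaning that the invertible elements are dense in $P(X)$. By Hurwitz's theorem, this property rules out analytic discs. The subject of this paper is how much of the function theory of the ball can survive in its presence.

Two classical substitutes for analytic structure are nontrivial Gleason parts and nonzero bounded point derivations. Cole, Ghosh, and Izzo \cite{CGI} showed that a hull with dense invertibles may have neither, and Izzo \cite{I1} showed that it may have both. Let $B$ be the open unit ball in $\C^N$. The main theorem of \cite{I1} gives a compact set $X\subset\pB$ such that $P(X)$ has dense invertibles, $\wX\setminus X$ has positive volume, and some set $P\subset\wX\setminus X$ of positive $2$-dimensional Hausdorff measure lies in one Gleason part and carries a nonzero bounded point derivation at each of its points. For $N\geq3$, a second example \cite[Theorem~1.2]{I1} has a set $P$ of positive $2(N-1)$-dimensional measure with $N-1$ independent bounded derivations at each point. Izzo asked whether $P$ can have positive $2N$-dimensional measure and whether there can be $N$ independent derivations \cite[Section~7, Question~1]{I1}.

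We will show that the answers are affirmative, and that one can even take $P$ to be all of $\wX\setminus X$. Lebesgue measure on $\C^N$ is denoted by $m$.

\begin{theorem}\label{main1}
Let $N\geq2$ and $\eps>0$. There is a compact set $X\subset\pB\subset\C^N$ with the following properties.
\begin{enumerate}
\item[(i)] $m(B\setminus\wX)<\eps$.
\item[(ii)] $P(X)$ has dense invertibles.
\item[(iii)] $\wX\setminus X$ is a single Gleason part for $P(X)$.
\item[(iv)] At every point of $\wX\setminus X$, the space of bounded point derivations on $P(X)$ has dimension $N$.
\end{enumerate}
\end{theorem}

None of (i), (iii), and (iv) can be improved. Condition (ii) forces the closed set $\wX$ to have empty interior, so $m(B\setminus\wX)$ cannot be zero. The points of $X$ are peak points, so they are one-point parts and carry no nonzero point derivations. Finally, an algebra with $N$ generators has at most $N$ independent bounded derivations at a point.

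The nearest earlier results in the full dimension $2N$ concern the rational hull $h_r(X)$ and the algebra $R(X)$. Basener \cite{Bas} found a rational hull in $\C^2$ with no analytic discs and a part of positive volume. Izzo obtained, for $R(X)$, dense invertibles together with a set of positive volume that lies in one part and carries $N$ independent derivations at each point (\cite[Theorem~1.3]{I1}, with the proof corrected and the underlying construction strengthened in \cite{I2}). Passing from $R(X)$ to an algebra generated by polynomials costs a dimension, and those constructions do not give information at every point of the hull. In other directions, Izzo \cite{I3} has given higher dimensional examples in which $X$ is a Cantor set, and Izzo and Papathanasiou \cite{IP} have prescribed the topological type of a part in a hull without discs. Since (ii) implies that $h_r(X)=\wX$ and $R(X)=P(X)$, Theorem~\ref{main1} contains each of \cite[Theorems~1.1--1.3]{I1}.

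The resemblance between $P(X)$ and the ball algebra can be pushed well beyond first derivatives.

\begin{theorem}\label{main2}
Let $0<r<1$, and let $(w_k)_{k\geq0}$ be a sequence of positive numbers with $w_k^{1/k}\to\infty$. The set $X$ in Theorem~\ref{main1} can be chosen to have the following additional properties.
\begin{enumerate}
\item[(v)] For each compact set $E\subset\wX\setminus X$ there is a constant $c_E$ such that
\[
|\partial^\alpha f(x)|\leq c_E\,\alpha!\,w_{|\alpha|}\,\|f\|_X
\]
for all $x\in E$, all multi-indices $\alpha$, and all polynomials $f$. In particular, $\partial^\alpha f(x)$ is defined by continuity for all $f\in P(X)$ and $x\in\wX\setminus X$.
\item[(vi)] If $f\in P(X)$, and there is a point $x\in\wX\setminus X$ at which $\partial^\alpha f(x)=0$ for all $\alpha$, then $f=0$.
\item[(vii)] On $\wX\setminus X$, the norm topology of $P(X)^*$ is the Euclidean topology.
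\item[(viii)] For each $f\in P(X)$ with $\|f\|_X\leq1$, there is a holomorphic function $g$ on $B$ with $|g|\leq1$ such that
\[
|\partial^\alpha f(x)-\partial^\alpha g(x)|\leq\eps\,\alpha!\,w_{|\alpha|}
\]
for all $x\in\wX\cap r\ob$ and all $\alpha$.
\end{enumerate}
\end{theorem}

By (vi), the algebra $P(X)$ embeds in the ring of formal power series in $N$ variables, and so it is an integral domain. The hypothesis on $(w_k)$ is necessary as well as sufficient: if it fails, then the estimates in (v) at a single point already produce an analytic disc (Proposition~\ref{sharp}).

Both theorems will be deduced from the next one. Duval and Levenberg \cite{DL} showed how to construct a hull that contains a given polynomially convex set and avoids a given sequence of hypersurfaces (see \cite[Lemma~3.3]{I1}). We show that (iii)--(viii) can always be added to their conclusion.

\begin{theorem}\label{main3}
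Let $N$, $\eps$, $r$, and $(w_k)$ be as above. Let $K\subset\ob$ be a compact polynomially convex set, and let $p_1,p_2,\ldots$ be nonzero polynomials that have no zeros on $K$. Then there is a compact set $X\subset\pB$ such that $\wX\supset K$, no $p_j$ has a zero on $\wX$, the set $\wX\setminus X$ is nonempty and dense in $\wX$, and {\rm(iii)--(viii)} hold.
\end{theorem}

As in \cite{DL}, the hull will be a decreasing intersection of sets $\ob\cap\{\Re h_n\leq0\}$, where the $h_n$ are polynomials. From \cite{I1,I2} we take the plan of carrying estimates from one stage to the next by normal families and the Riemann removable singularities theorem. In those papers the sets removed are thin tubes around hypersurfaces, whereas the sets $\{\Re h_n>0\}$ are far from thin. Our remedy is to retain, at each stage, a fine but finite grid of small linear discs near the sphere. Adjoining these discs does not disturb polynomial convexity. A bounded function that is holomorphic on each of them is close to a holomorphic function near the sphere, and a theorem of Hartogs type continues the latter function inward. Since only discs near the sphere are needed, we may also discard at each stage all the points of a smaller ball at which we have no estimates. That is why the conclusions hold at every point.

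Two older ideas should also be acknowledged. Sibony \cite{Sib} used a set of discs accumulating at the boundary to force the extension of bounded holomorphic functions, and the derivation of a uniqueness theorem such as (vi) from very rapid approximation goes back to Borel's monogenic functions \cite{Bor}.

Section~2 fixes notation and states the classical theorems to be used. Section~3 contains the facts about polynomial convexity needed for the method of Duval and Levenberg, and Section~4 the approximation result that drives the induction. The three theorems are proved in Section~5, and some questions are collected in Section~6.

\section{Preliminaries}

Throughout, $N\geq2$. The supremum of $|f|$ on a set $E$ is written $\|f\|_E$. For a compact set $X\subset\C^N$, the algebras $P(X)$ and $R(X)$ are the closures in $C(X)$ of the polynomials and of the rational functions with denominators zero-free on $X$, respectively. Their maximal ideal spaces are the polynomial hull
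\[
\wX=\{z\in\C^N:|p(z)|\leq\|p\|_X\text{ for every polynomial }p\}
\]
and the rational hull $h_r(X)$. We regard the members of $P(X)$ as continuous functions on $\wX$. Polynomially convex sets are always compact, and may be empty. A point $\zeta\in\pB$ is a peak point for $P(\ob)$, as the function $(1+\langle z,\zeta\rangle)/2$ shows. Consequently
\begin{equation}\label{peak}
\widehat E\cap\pB=E\cap\pB\qquad\text{for every compact }E\subset\ob.
\end{equation}

For $x,y\in\wX$, the distance between the corresponding evaluations in $P(X)^*$ is
\[
d(x,y)=\sup\{|f(x)-f(y)|:f\in P(X),\ \|f\|_X\leq1\}.
\]
The \emph{Gleason parts} are the classes of the equivalence relation $d(x,y)<2$. A peak point is a part by itself. A \emph{bounded point derivation} at $x$ is a functional $\psi\in P(X)^*$ with $\psi(fg)=\psi(f)g(x)+f(x)\psi(g)$ for all $f$ and $g$. It is determined by the numbers $\psi(z_1),\ldots,\psi(z_N)$. See \cite{Bro} for these notions.

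For an open set $\Omega\subset\C^N$, we write $\sB(\Omega)$ for the set of holomorphic functions on $\Omega$ of modulus at most $1$. For a polynomial $p$ we put $Z(p)=\ob\cap p^{-1}(0)$. An \emph{algebraic set} is the common zero set of a family of polynomials.

Besides the Oka--Weil theorem, we need three standard results. The first is a case of Kallin's lemma \cite[Theorem~1.6.19]{Sto}. Call two compact sets $A$ and $L$ \emph{separated} if there is a polynomial $h$ with $\Re h<0$ on $A$ and $\Re h>0$ on $L$. This relation is symmetric.

\begin{theorem}\label{kallin}
The union of two separated polynomially convex sets is polynomially convex.
\end{theorem}

The second is Rossi's local maximum modulus principle \cite{Ros}.

\begin{theorem}\label{rossi}
Let $E\subset\C^N$ be compact, and let $T$ be a relatively open subset of $\widehat E$ disjoint from $E$. Then $T$ lies in the polynomial hull of $\overline T\setminus T$.
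\end{theorem}

The third is Serre duality on a Stein manifold \cite{Ser}, in the following form.

\begin{theorem}\label{serre}
Let $U\subset\C^N$ be a pseudoconvex open set, and let $\theta$ be a smooth $\db$-closed $(0,q)$-form with compact support in $U$, where $1\leq q\leq N$. If $q=N$, assume also that $\int f\,\theta\wedge dz_1\wedge\cdots\wedge dz_N=0$ for every $f$ holomorphic on $U$. Then $\theta=\db\beta$ for a smooth form $\beta$ with compact support in $U$.
\end{theorem}

\section{Separated sets and the method of Duval and Levenberg}

The first two lemmas are the ingredients of the construction in \cite{DL}; compare \cite[Lemma~1.7.4]{Sto} and \cite[Lemma~3.2]{I1}. Their proofs are short, so we include them.

\begin{lemma}\label{half}
For each polynomial $h$, the set $\ob\cap\{\Re h\leq0\}$ is the polynomial hull of $\pB\cap\{\Re h\leq0\}$.
\end{lemma}

\begin{proof}
The first set equals $\ob\cap\{|e^h|\leq1\}$, so it is polynomially convex. Let $x$ be one of its points. Because $N\geq2$, the variety $\{h=h(x)\}$ has positive dimension at $x$. By the maximum principle, $x$ is in the hull of the intersection of this variety with $\pB$.
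\end{proof}

\begin{lemma}\label{add}
Let $A\subset\ob$ be polynomially convex, and let $V$ be the intersection of $\ob$ with an algebraic set. Then $A\cup V$ is polynomially convex. If $L\subset\ob$ is polynomially convex, separated from $A$, and disjoint from $V$, then $L$ is separated from $A\cup V$.
\end{lemma}

\begin{proof}
Given $x\in\ob\setminus(A\cup V)$, take polynomials $q$ and $s$ with $q(x)=s(x)=1$, with $q=0$ on $V$, and with $|s|<1$ on $A$. For large $n$, the polynomial $qs^n$ shows that $x$ is not in the hull of $A\cup V$. This proves the first assertion. Together with Theorem~\ref{kallin}, it shows that $(A\cup L)\cup V$ is polynomially convex. Now apply the Oka--Weil theorem to the function equal to $-1$ near $A\cup V$ and to $1$ near $L$.
\end{proof}

The correction \cite{I2} shows that connectedness requires care in constructions of this kind. The next lemma will allow us to keep just one component at each stage.

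\begin{lemma}\label{comp}
Let $L\subset\ob$ be polynomially convex, and let $O$ be a component of $\ob\setminus L$. Then $\ob\setminus O$ is polynomially convex, and $O\cap B$ is a component of $B\setminus L$.
\end{lemma}

\begin{proof}
The set $O$ is relatively open in $\ob$, so $E=\ob\setminus O$ is compact. Put $T=\widehat E\setminus E$. Then $T\subset O$ and $\overline T\setminus T\subset\overline O\setminus O\subset L$. Theorem~\ref{rossi} gives $T\subset L$, and hence $T$ is empty.

Each point of $O$ is the center of a ball $\Delta$ with $\Delta\cap\ob\subset O$, and $\Delta\cap B$ is nonempty and convex. Thus every locally constant function on $O\cap B$ extends to a locally constant function on $O$. It follows that $O\cap B$ is connected. It is also open and closed in $B\setminus L$.
\end{proof}

\section{Grids of discs near the sphere}

The goal of this section is Proposition~\ref{step}. Its proof rests on two lemmas. The first produces a holomorphic function near the sphere, and the second continues it into the ball.

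A point of $\C^N$ will be called \emph{rational} if its coordinates lie in $\Q+i\Q$. A complex line is \emph{rational} if it has the form $x+\C v$ with $x$ and $v\neq0$ rational.

\begin{lemma}\label{grid}
Let $M\subset\ob$ be compact. Let $W$ be the union of all complex lines that miss $M$, and let $\ell_1,\ell_2,\ldots$ be the rational lines that miss $M$. Then $W$ is open and contains $\pB\setminus M$. Suppose that $f_j\in\sB(D_j)$, where $D_j$ is an open set containing $B\cap(\ell_1\cup\cdots\cup\ell_j)$. Then there are a function $g\in\sB(W\cap B)$ and a subsequence of $(f_j)$ that converges to $g$ at every rational point of $W\cap B$.
\end{lemma}

\begin{proof}
As $M$ is compact, the set of pairs $(x,v)$ with $v\neq0$ for which $x+\C v$ misses $M$ is open. So $W$ is open, and each rational point of $W$ lies on some $\ell_i$. A complex line tangent to $\pB$ at $\zeta$ meets $\ob$ only at $\zeta$, so $W\supset\pB\setminus M$.

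By Montel's theorem and a diagonal argument, some subsequence of $(f_j)$ converges locally uniformly on every $\ell_i\cap B$. The limit is a function $\gamma$ on $B\cap\bigcup_i\ell_i$ that is bounded by $1$ and holomorphic on each $\ell_i\cap B$.

Fix $a\in W\cap B$. The nonempty open set of vectors $v\neq0$ for which $a+\C v$ misses $M$ contains a basis $v_1,\ldots,v_N$ of rational vectors. We use the coordinates $t_1,\ldots,t_N$ given by $z=\sum t_sv_s$. They have the same rational points as the standard coordinates. Let $\Delta(c)$ be the open polydisc of radius $c$ about $a$ in these coordinates. Choose $c$ so small that $\Delta(2c)\subset B$ and that every line meeting $\Delta(2c)$ and parallel to some $v_s$ misses $M$.

The $N$ coordinate lines through a rational point of $\Delta(c)$ are among the $\ell_i$. By Cauchy's estimate, the derivative of $\gamma$ along each of them is bounded by $1/c$ within $\Delta(c)$. Changing one coordinate at a time, we get
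\[
|\gamma(t)-\gamma(t')|\leq\frac1c\sum_{s=1}^N|t_s-t'_s|
\]
for all rational $t,t'\in\Delta(c)$. Since $a$ was arbitrary, the restriction of $\gamma$ to the rational points has a unique continuous extension $g$ to $W\cap B$, and $|g|\leq1$.

Within $\Delta(c)$, the function $g$ agrees with $\gamma$ on each rational coordinate line, by continuity, and so it is holomorphic there. By the Lipschitz estimate, its restriction to any other coordinate line is a uniform limit of such restrictions. Thus $g$ is continuous and separately holomorphic on $\Delta(c)$, and hence holomorphic.
\end{proof}

The next lemma is a form of the extension theorem of Stout \cite{Sto81} and Lupacciolu \cite{Lup}. We need it for bounded functions and with no connectedness hypothesis, so we supply a proof.

\begin{lemma}\label{ext}
Let $L\subset\ob$ be polynomially convex, let $W\subset\C^N\setminus L$ be an open set containing $\pB\setminus L$, and let $g\in\sB(W\cap B)$. Then there is a function $\tilde g\in\sB(B\setminus L)$ that agrees with $g$ on the intersection of $B$ with some neighborhood of $\pB\setminus L$.
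\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ on $\C^N\setminus L$ that equals $1$ near $\pB\setminus L$ and whose support, relative to $\C^N\setminus L$, lies in $W$. Extended by zero, $u=\chi g$ is smooth on $B\setminus L$. The form $\db u$ vanishes near $\pB\setminus L$, so it extends by zero to a smooth $\db$-closed form $\omega$ on $\C^N\setminus L$ that vanishes off $B$. We first find a smooth function $v$ on $\C^N\setminus L$ that satisfies $\db v=\omega$ and vanishes near infinity.

Write $L$ as the intersection of a decreasing sequence of compact polynomial polyhedra $Q_i=\{\max_s|q_{i,s}|\leq1\}$ such that the open polyhedra $U_i=\{\max_s|q_{i,s}|<1\}$ contain $L$. Choose $\psi_i\in C_c^\infty(U_i)$ equal to $1$ near $L$. Then $\omega_i=(1-\psi_i)\omega$ is a smooth compactly supported form on $\C^N$, and $\db\omega_i$ has compact support in $U_i$. If $N=2$, then $\int f\,\db\omega_i\wedge dz_1\wedge dz_2$ vanishes for polynomials $f$ by Stokes' theorem, and hence for all $f$ holomorphic on $U_i$ by the Oka--Weil theorem. So for every $N\geq2$, Theorem~\ref{serre} gives a $(0,1)$-form $\beta_i$ with compact support in $U_i$ and $\db\beta_i=\db\omega_i$. Applying the same theorem on $\C^N$, we get $v_i\in C_c^\infty(\C^N)$ with $\db v_i=\omega_i-\beta_i$. In particular, $\db v_i=\omega$ off $Q_i$.

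The complement of $Q_i$ is connected, since by the maximum principle it has no bounded component. The function $v_{i+1}-v_i$ is holomorphic there and vanishes near infinity, so $v_{i+1}=v_i$ off $Q_i$. The $v_i$ therefore fit together to give the desired $v$.

The function $v$ is holomorphic off $\ob$, so it vanishes there. Being holomorphic near each point of $\pB\setminus L$, it vanishes near those points too. Thus $\tilde g=u-v$ is holomorphic on $B\setminus L$ and agrees with $g$ near $\pB\setminus L$.

It remains to bound $\tilde g$. Let $|c|>1$, and apply the construction to $1/(g-c)$ to obtain a holomorphic function $H$ on $B\setminus L$. Then $H\cdot(\tilde g-c)=1$ near $\pB\setminus L$. Each component of $B\setminus L$ has a boundary point in $\pB\setminus L$, for otherwise its boundary would lie in $L$ and the component would lie in $\widehat L=L$. Hence the identity holds throughout $B\setminus L$, and $\tilde g$ omits the value $c$.
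\end{proof}

In the following proposition, $L$ should be thought of as the set already removed from the ball, and $M$ as the set we wish to remove next. Note that no smallness is required of $M\setminus L$ inside $B$.

\begin{proposition}\label{step}
Let $L$ and $M$ be polynomially convex subsets of $\ob$ with $B\setminus L$ connected, and let $p$ be a nonzero polynomial such that
\[
L\cup Z(p)\subset M\qquad\text{and}\qquad M\cap\pB=(L\cup Z(p))\cap\pB.
\]
Let $\varphi$ be a polynomial with $\Re\varphi>1$ on $M$, put
\[
F=\ob\cap\{\Re\varphi\leq0\},\qquad G=B\cap\{\Re\varphi<1\},
\]
and assume that $F$ is nonempty. Let $C\subset G$ be compact, and let $\tau>0$. Then there are a polynomial $h$ and a polynomially convex set $L'\subset\ob$ such that
\begin{enumerate}
\item[(a)] $\Re h>0$ on $M$, and $L'\supset\ob\cap\{\Re h\geq0\}$,
\item[(b)] $L'$ is disjoint from $F\cup C$, and $B\setminus L'$ is connected,
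\item[(c)] for each $f\in\sB(B\setminus L')$ there is $g\in\sB(B\setminus L)$ with $|f-g|\leq\tau$ on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ and $\ell_1,\ell_2,\ldots$ be as in Lemma~\ref{grid}. The polynomially convex set $A=\ob\cap\{\Re\varphi\leq1\}$ is separated from $M$. By Lemma~\ref{add}, for each $j$ there is a polynomial $h_j$ with
\[
\Re h_j>0\ \text{ on }M,\qquad\Re h_j<0\ \text{ on }A\cup\bigl(\ob\cap(\ell_1\cup\cdots\cup\ell_j)\bigr).
\]
Put $D_j=B\cap\{\Re h_j<0\}$. Then $G\subset D_j\subset B\setminus L$.

\smallskip
\noindent\emph{Claim.} If functions $f_j\in\sB(D_j)$ are given for infinitely many $j$, then some subsequence converges locally uniformly on $G$ to the restriction of a function in $\sB(B\setminus L)$.
\smallskip

By Montel's theorem and Lemma~\ref{grid}, we may assume that $f_j$ converges locally uniformly on $G$ to a function $f$, and converges at the rational points of $W\cap B$ to a function $g_0\in\sB(W\cap B)$. By continuity, $f=g_0$ on $G\cap W$. The set $L\cup Z(p)$ is polynomially convex by Lemma~\ref{add}, it is disjoint from $W$, and its complement in $\pB$ is $\pB\setminus M\subset W$. So Lemma~\ref{ext} gives a function $g\in\sB\bigl(B\setminus(L\cup Z(p))\bigr)$ equal to $g_0$ near $\pB\setminus M$. By the Riemann removable singularities theorem, $g$ extends to a member of $\sB(B\setminus L)$.

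Let $G_0$ be a component of $G$. The minimum of the harmonic function $\Re\varphi$ over $\overline{G_0}$ is less than $1$ and is attained at a point $y\in\partial G_0$. Since $\Re\varphi=1$ on $B\cap\partial G_0$, we have $y\in\pB\setminus M$. If $\Delta$ is a small ball about $y$, then $\Delta\cap B\subset G_0$, and $f=g_0=g$ on $\Delta\cap B$. Therefore $f=g$ on $G_0$. This proves the claim.

The claim has two consequences. First, for all large $j$,
\begin{equation}\label{close}
\text{each }f\in\sB(D_j)\text{ is within }\tau\text{ on }C\text{ of some }g\in\sB(B\setminus L),
\end{equation}
since a sequence of counterexamples would contradict the claim. Second, any two given points $x,y\in G$ lie in the same component of $D_j$ for all large $j$. If not, apply the claim to the characteristic functions of the components containing $x$, for those $j$ for which $y$ lies in a different component. The result is a holomorphic function on the connected set $B\setminus L$ that equals $1$ near $x$ and $0$ at $y$, which is impossible.

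Cover $F\cup C$ by finitely many open balls $\Delta_i$, centered in $F\cup C$, on which $\Re\varphi<1$. Each set $\Delta_i\cap\ob$ is a convex subset of $A$ and contains a point $x_i$ of $G$. Fix $j$ so large that \eqref{close} holds and all the $x_i$ lie in one component of $D_j$. Then $F\cup C$ lies in one component $O$ of $\ob\cap\{\Re h_j<0\}$.

Set $h=h_j$ and $L'=\ob\setminus O$. Lemma~\ref{comp}, applied to $\ob\cap\{\Re h\geq0\}$, shows that $L'$ is polynomially convex and that $B\setminus L'$ is a component of $D_j$. Thus (a) and (b) hold. A function in $\sB(B\setminus L')$ extends by zero to a function in $\sB(D_j)$, so (c) follows from \eqref{close}.
\end{proof}

\section{Hulls with a single nontrivial part}

We now prove Theorem~\ref{main3}, deduce Theorems~\ref{main1} and~\ref{main2} from it, and show that the growth condition on $(w_k)$ is sharp.

\begin{proof}[Proof of Theorem~\ref{main3}]
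Decreasing $w_0$ if necessary, we may assume that $w_0\leq1$. Fix radii $0<r_0<r_1<\cdots$ with $r_1=r$ and $r_n\to1$.

\smallskip
\noindent\emph{Step 1: the induction.} We will construct polynomially convex sets $K_n,L_n\subset\ob$, polynomials $\varphi_n$, and numbers $\eta_n>0$ such that
\begin{enumerate}
\item[(A)] no $p_j$, $j\geq1$, has a zero on $K_n$,
\item[(B)] $\Re\varphi_n<0$ on $K_n$ and $\Re\varphi_n>0$ on $L_n$,
\item[(C)] $\Omega_n=B\setminus L_n$ is connected.
\end{enumerate}
Start with $K_0=K$, $L_0=\emptyset$, $\varphi_0=-1$, and $\eta_0=\eps$. Let $n\geq1$, and suppose that stage $n-1$ is complete.

Let $H_n$ be the polynomial hull of
\[
L_{n-1}\cup\bigl(r_{n-1}\ob\cap\{\Re\varphi_{n-1}\geq0\}\bigr),
\]
and put $M_n=H_n\cup Z(p_n)$. By (B), the set $H_n$ lies in the polynomially convex set $\ob\cap\{\Re\varphi_{n-1}\geq0\}$, and so it is separated from $K_{n-1}$. By (A) and Lemma~\ref{add}, the set $M_n$ is polynomially convex and separated from $K_{n-1}$. By \eqref{peak},
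\begin{equation}\label{trace}
M_n\cap\pB=(L_{n-1}\cup Z(p_n))\cap\pB.
\end{equation}

The sets $Z(p_j)$ have measure zero, so $B\setminus\bigl(M_n\cup\bigcup_jZ(p_j)\bigr)$ is dense in $\ob\setminus M_n$. Choose a finite subset $E_n$ of the former set such that every point of $\ob\setminus M_n$ is within $1/n$ of $E_n$, and put $K_n=K_{n-1}\cup E_n$. Then (A) holds. Also $K_n\supset E_1\neq\emptyset$, because $M_1=Z(p_1)\neq\ob$. By Lemma~\ref{add}, the set $K_n$ is polynomially convex and separated from $M_n$. Choose a polynomial $\varphi_n$ with $\Re\varphi_n<0$ on $K_n$ and $\Re\varphi_n>1$ on $M_n$, and set
\[
T_n=r_n\ob\cap\{\Re\varphi_n\leq0\}.
\]
Choose $\delta_n>0$ so small that the union $C_n$ of the closed polydiscs of radius $\delta_n$ centered in $T_n$ is contained in $B\cap\{\Re\varphi_n<1\}$. Then $C_n$ is a compact subset of $\Omega_{n-1}$.

Next choose $0<\eta_n\leq\eta_{n-1}/2$ so small that every $g\in\sB(\Omega_{n-1})$ has the following two properties.
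\begin{enumerate}
\item[(D)] $|g(x)-g(y)|\leq2-5\eta_n$ for all $x,y\in T_n$.
\item[(E)] If there is a point $x\in T_n$ with $|\partial^\alpha g(x)|\leq2\eta_n\,\alpha!\,w_{|\alpha|}$ for all $\alpha$, then $\|g\|_{T_n}\leq1/n$.
\end{enumerate}
To see that this is possible, suppose that (D) fails for arbitrarily small values of $\eta_n$. Montel's theorem then gives $g\in\sB(\Omega_{n-1})$ and $x,y\in T_n$ with $|g(x)-g(y)|=2$, contrary to the maximum principle on the connected set $\Omega_{n-1}$. If (E) fails for arbitrarily small values, we likewise get $g\in\sB(\Omega_{n-1})$ that vanishes to infinite order at a point of $T_n$ and has $\|g\|_{T_n}\geq1/n$, contrary to the identity theorem.

Because $w_k^{1/k}\to\infty$, the number
\[
\tau_n=\eta_n\inf_{k\geq0}w_k\delta_n^k
\]
is positive. In view of (C) and \eqref{trace}, we can apply Proposition~\ref{step} to $L_{n-1}$, $M_n$, $p_n$, $\varphi_n$, $C_n$, and $\tau_n$. Call the resulting polynomial $h_n$ and the resulting set $L_n$. Part (b) of the proposition gives (B) and (C) for $n$, and also $C_n\subset\Omega_n$. By part (c) and Cauchy's estimates, for each $f\in\sB(\Omega_n)$ there is $g\in\sB(\Omega_{n-1})$ with
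\begin{equation}\label{onestep}
|\partial^\alpha f(x)-\partial^\alpha g(x)|\leq\tau_n\,\alpha!\,\delta_n^{-|\alpha|}\leq\eta_n\,\alpha!\,w_{|\alpha|}
\end{equation}
for all $x\in T_n$ and all $\alpha$. This completes stage $n$.

\smallskip
\noindent\emph{Step 2: the hull.} Put $Y_n=\ob\cap\{\Re h_n\leq0\}$. Part (a) of the proposition gives
\begin{equation}\label{nest}
\ob\setminus L_n\subset Y_n\subset\ob\setminus M_n\subset\ob\setminus L_{n-1}.
\end{equation}
So the sets $Y_n$ decrease. Let $Y=\bigcap_nY_n$ and $X=Y\cap\pB$. Taking polynomial hulls commutes with decreasing intersections of compact sets, so Lemma~\ref{half} gives $\wX=Y$. Hence $\wX\setminus X=Y\cap B$.

The sets $K_n$ increase, and $K_n\subset Y_n$ by (B) and \eqref{nest}. Thus $Y$ contains $K$ and all the $E_n$. On the other hand, $Y$ is disjoint from every $M_n$. It follows that no $p_n$ has a zero on $Y$. It also follows that every point of $Y$ is within $1/n$ of $E_n$, so the nonempty set $Y\cap B$ is dense in $Y$. Finally, since $Y$ misses $H_{n+1}$,
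\begin{equation}\label{trap}
Y\cap r_n\ob\subset T_n\qquad(n\geq1).
\end{equation}

\smallskip
\noindent\emph{Step 3: the main estimate.} Let $n\geq1$, and let $f$ be a polynomial with $\|f\|_X<1$. Then $|f|<1$ on $Y$, and hence on $Y_l$ for some $l\geq n$. By \eqref{nest}, $f\in\sB(\Omega_l)$. Starting from $g_l=f$, use \eqref{onestep} to pass from $g_j\in\sB(\Omega_j)$ to $g_{j-1}\in\sB(\Omega_{j-1})$ for $j=l,l-1,\ldots,n$. By \eqref{trap}, the set $Y\cap r_n\ob$ lies in $T_j$ for every $j\geq n$. Since $\sum_{j\geq n}\eta_j\leq2\eta_n$, the function $g=g_{n-1}\in\sB(\Omega_{n-1})$ satisfies
\begin{equation}\label{key}
|\partial^\alpha f(x)-\partial^\alpha g(x)|\leq2\eta_n\,\alpha!\,w_{|\alpha|}\qquad(x\in Y\cap r_n\ob,\ \text{all }\alpha).
\end{equation}
At these points, Cauchy's estimates give
\[
|\partial^\alpha g(x)|\leq\alpha!\,\delta_n^{-|\alpha|}\leq(\eta_n/\tau_n)\,\alpha!\,w_{|\alpha|}.
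\]
Hence (v) holds, with $c_E=2\eta_n+\eta_n/\tau_n$ for $E\subset r_n\ob$.

Now let $f$ be any member of $P(X)$ with $\|f\|_X\leq1$. Approximate $f$ by polynomials of norm less than $1$, and apply Montel's theorem to the corresponding functions $g$. By (v) we may pass to the limit in \eqref{key}. Thus for each such $f$ and each $n\geq1$ there is $g\in\sB(\Omega_{n-1})$ satisfying \eqref{key}.

\smallskip
\noindent\emph{Step 4: the remaining properties.} Since $\Omega_0=B$ and $2\eta_1\leq\eps$, the case $n=1$ of \eqref{key} is (viii).

For $x\in Y\cap B$, the functionals $f\mapsto(\partial f/\partial z_s)(x)$, $s=1,\ldots,N$, are bounded point derivations by (v). Evaluating them on the coordinate functions shows that they form a basis for the bounded point derivations at $x$. This is (iv).

Let $x,y\in Y\cap B$, and choose $n\geq1$ with $x,y\in r_n\ob$. By \eqref{key} with $\alpha=0$,
\begin{equation}\label{metric}
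d(x,y)\leq4\eta_n+\sup\{|g(x)-g(y)|:g\in\sB(\Omega_{n-1})\}.
\end{equation}
By \eqref{trap} and (D), the right side is at most $2-\eta_n$. So $Y\cap B$ lies in one Gleason part. The points of $X$ are peak points, and (iii) follows.

The family $\sB(\Omega_{n-1})$ is equicontinuous at $x$. Therefore \eqref{metric} also gives $\limsup_{y\to x}d(x,y)\leq4\eta_n$ for all large $n$, where $y$ tends to $x$ within $Y$ in the Euclidean topology. Hence $d(x,y)\to0$. Conversely, $d(x,y)\geq|x_s-y_s|$ for each $s$. This proves (vii).

Finally, suppose that $f\in P(X)$, that $\|f\|_X\leq1$, and that all the $\partial^\alpha f$ vanish at a point $x\in Y\cap B$. Let $y\in Y\cap B$, and take any $n\geq1$ with $x,y\in r_n\ob$. The function $g$ in \eqref{key} satisfies the hypothesis of (E), so
\[
|f(y)|\leq|g(y)|+2\eta_n\leq1/n+2\eta_n.
\]
Letting $n\to\infty$, we see that $f$ vanishes on $Y\cap B$. That set is dense in $Y$, so $f=0$. This is (vi).
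\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
We choose $K$ as in \cite[Lemma~4.2]{I1} and \cite[Lemma~3.2]{I2}. Let $(p_j)$ be a sequence of nonconstant polynomials that is dense in $P(\ob)$. Each set $\{\Re p_j=0\}$ has measure zero, so there are numbers $s_j>0$ with $m(\ob\cap\{|\Re p_j|<s_j\})<\eps/2^j$. Put
\[
K=\bigcap_{j=1}^\infty\bigl(\ob\cap\{|\Re p_j|\geq s_j\}\bigr).
\]
Each set in this intersection is polynomially convex by Lemma~\ref{half} and Theorem~\ref{kallin}, and hence so is $K$. Moreover $m(B\setminus K)<\eps$, and no $p_j$ has a zero on $K$.

Let $X$ be the set given by Theorem~\ref{main3}. It satisfies (iii)--(viii), and it satisfies (i) because $\wX\supset K$. The $p_j$ are dense in $P(X)$, and they are invertible there because they have no zeros on $\wX$. So (ii) holds as well.
\end{proof}

\begin{remark}
To justify the comparison with rational hulls made in the introduction, let $q$ be a polynomial with no zeros on $X$, and let $f_j\to q$ with $f_j$ invertible in $P(X)$. Then $1/f_j\to1/q$ uniformly on $X$. Hence $R(X)=P(X)$ and $h_r(X)=\wX$; compare \cite{DF}.

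Our examples also share the property in \cite[Theorem~1.4]{I1} that the exponentials are not dense. Indeed, if $\psi$ is a bounded point derivation at $x$, then $|\psi(f)|^2\leq4\|\psi\|^2\,|f(x)|\,\|f\|_X$ for every square $f$, and hence for every limit of exponentials. For $x\in\wX\setminus X$, the inequality fails with $\psi=\partial/\partial z_1$ and $f=z_1-x_1$.
\end{remark}

\begin{proposition}\label{sharp}
Let $X\subset\C^N$ be a compact set whose polynomial hull contains no analytic disc, and let $x\in\wX$. Suppose that $c$ and $w_0,w_1,\ldots$ are positive numbers such that $|\partial^\alpha f(x)|\leq c\,\alpha!\,w_{|\alpha|}\|f\|_X$ for all $\alpha$ and all polynomials $f$. Then $w_k^{1/k}\to\infty$.
\end{proposition}

\begin{proof}
We may assume that $x=0$. There are arbitrarily small $t\in\C\setminus\{0\}$ with $(t,0,\ldots,0)\notin\wX$. For such a $t$, choose a polynomial $q$ that vanishes at $(t,0,\ldots,0)$ and has no zeros on $\wX$. Write $q(\zeta,0,\ldots,0)=(1-\zeta/t)s(\zeta)$ with $s$ a polynomial, and put $f(z)=s(z_1)/q(z)$. By the Oka--Weil theorem, $f$ is a uniform limit of polynomials on a neighborhood of $\wX$, so the assumed estimates hold for $f$. As $f(\zeta,0,\ldots,0)=1/(1-\zeta/t)$ for small $\zeta$, they give $|t|^{-k}\leq c\,w_k\|f\|_X$ for all $k$. Hence $\liminf w_k^{1/k}\geq1/|t|$. Now let $t\to0$.
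\end{proof}

\section{Open Questions}

\begin{enumerate}
\item[1.] Is there a Cantor set $X$ in some $\C^N$, not necessarily contained in the sphere, that satisfies (ii)--(iv)? The Cantor sets of \cite{I3} suggest this question, but our use of Lemma~\ref{ext} depends on keeping large open pieces of the sphere at each stage.
\item[2.] Let $X_0\subset\pB$ be compact, with $\widehat X_0\neq X_0$ and with $P(X_0)$ having dense invertibles. Is there a compact set $X$ with $X_0\subset X\subset\pB$ and $\wX\cap B=\widehat X_0\cap B$ that satisfies (iii) and (iv)?
\end{enumerate}

\end{document}
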